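\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{constr}[thrm]{Construction}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\m}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bp}{\mathbf B_{+}}
\newcommand{\cc}{\mathsf c}

\numberwithin{equation}{thrm}

\begin{document}

\title{Volume of $\R$-divisors with very general base points}
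\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix a normal complex projective variety $X$ of dimension $n\geq 2$ and a big $\R$-divisor $D$ on it. As in \cite{FKL}, we write $H^0(kD)=H^0(X,\mathcal O_X(\lfloor kD\rfloor))$, and we measure the growth of the Hilbert function $k\mapsto h^0(kD)$ by
$$\vol(D)=\lim_{k\to\infty}\frac{h^0(kD)}{k^n/n!}.$$
Given a list $\m=(m_1,\dots,m_r)$ of positive real numbers, let $\pi$ be the blow-up of $r$ very general points of $X$, with exceptional divisors $E_i$, and set
$$D_\m:=\pi^*D-\textstyle\sum_i m_iE_i,\qquad |\m|:=\sum_i m_i^n .$$
Counting Taylor coefficients gives
$$h^0(kD_\m)\geq h^0(kD)-\sum_i\binom{\lceil km_i\rceil+n-1}{n},\eqno{(*)}$$
and therefore
$$\vol(D_\m)\geq \max\{\vol(D)-|\m|,\,0\}.\eqno{(**)}$$

Fulger, Koll\'ar and Lehmann \cite{FKL} characterize the effective divisors whose subtraction costs no volume. We study the other extreme, equality in $(**)$, where the cost is as large as possible. For $r\geq 10$ equal multiplicities in the plane this is Nagata's conjecture \cite{Nag}. For an ample Cartier divisor and $r\gg1$ equal multiplicities it is the qualitative Nagata--Biran--Szemberg conjecture. Both were proved recently \cite{OAI1,OAI2,OAI3}.

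The number of points needed in those proofs grows with the degree of a very ample multiple of $D$. It tends to infinity along rational approximations of an irrational ray, or of a divisor that is not ample, so no limiting argument reaches these cases. We prove equality for all nef and big $\R$-divisors. We also allow any number of different multiplicities, in any ratios, provided each is repeated a number of times that depends only on $n$.

Put $N:=80^{n^2}$, and call $\m$ {\it admissible} if each of its entries occurs at least $N$ times.

\begin{thrma}
Let $X$ be a normal complex projective variety of dimension $n\geq2$ and $D$ a nef and big $\R$-Cartier $\R$-divisor. There is a $\delta>0$ such that, for every admissible $\m$ with entries at most $\delta$, the conditions below are equivalent.
\begin{enumerate}[i)]
\item $\sum_i m_i^n\leq D^n$.
\item $D_\m$ is nef.
\item $D_\m$ is pseudoeffective.
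\end{enumerate}
If $X$ is smooth, a single $\delta$ works for all $D$ in a given compact subset of the ample cone.
\end{thrma}

In particular, the Seshadri constant of $D$ at $r$ very general points equals $(D^n/r)^{1/n}$ for all $r\gg1$.

We say that a big $\R$-divisor $D$ has a {\it birational Zariski decomposition} if some projective resolution $X'\to X$ carries a nef $\R$-divisor $P$ with $H^0(kP)=H^0(kD)$ inside $\C(X)$ for all $k>0$. This holds for every big $\R$-divisor on a normal surface or on a Mori dream space, and for every big klt log canonical divisor \cite{BCHM}.

\begin{thrmb}
Let $X$ be a normal complex projective variety of dimension $n\geq 2$ and $D$ a big $\R$-divisor with a birational Zariski decomposition. There is a $\delta>0$ such that every admissible $\m$ with entries at most $\delta$ has the following properties.
\begin{enumerate}[i)]
\item If $|\m|\leq\vol(D)$, then $\vol(D_\m)=\vol(D)-|\m|$.
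\item If $|\m|>\vol(D)$, then $h^0(kD_\m)=0$ for every $k>0$.
\end{enumerate}
\end{thrmb}

To our knowledge these results are new, even for equal multiplicities, both for irrational ample classes and for nef and big Cartier divisors. Two restrictions remain. We do not prove the statements for $N=1$, and we do not treat big divisors that lack a birational Zariski decomposition.

Accounts of the ample Cartier case, with explicit bounds, are in \cite{Tev,Bru,LU,Ito}. From these works and from \cite{OAI1,OAI3} we take the compression of sets of monomials and the idea that a degenerating elliptic curve shears such a set by a real number. The cutting of polytopes goes back to Dumnicki \cite{Dum}. We add three things: an elliptic degeneration that turns a quadrilateral with irrational sides into a triangle, a way to split off a simplex of any small volume, and a decomposition of any nef and big $\R$-divisor into pieces whose volumes can be varied freely. The last of these is modeled on the singular polarizations and pseudo-balls used to pack irrational symplectic $4$-manifolds in \cite{Ops,BHO}.

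Section \ref{s:proofs} deduces both theorems from Propositions \ref{prop:simplex} and \ref{prop:flexible}. Sections \ref{s:polytopes} and \ref{s:simplices} deal with spaces of Laurent polynomials and prove the first proposition. Section \ref{s:decomp} proves the second. We do not use the ample Cartier case, so it is reproved along the way.

\section{Proofs of the Theorems}\label{s:proofs}

\begin{defn}
Let $V$ be a finite dimensional space of holomorphic functions, or of sections of a line bundle, on a connected complex manifold. We say that $\m$ {\it kills} $V$ if there are points $p_1,\dots,p_r$ such that no nonzero $F\in V$ satisfies $\mult_{p_i}F>m_i$ for all $i$. The tuples of points that fail to have this property are defined by the vanishing of minors. So if one tuple has it, then so does every tuple in a dense open set.

For an $\R$-divisor $D$ on a smooth projective variety, $\m$ {\it kills} $D$ if $k\m$ kills $H^0(kD)$ for every real $k>0$.

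For a polytope $P\subset\R^n$, let $M(P)$ be the space of functions on $(\C^*)^n$ spanned by the monomials $x^u$ with $u\in P\cap\Z^n$. We say that $\m$ {\it kills} $P$ if $k\m$ kills $M(kP)$ for every real $k>0$.
\end{defn}

Volumes of polytopes are normalized as $n!$ times Lebesgue measure. Thus the simplex
$$\Delta(a_1,\dots,a_n):=\conv\{0,a_1e_1,\dots,a_ne_n\}$$
has volume $\prod a_j$. We call the $a_j$ its {\it legs}.

\begin{rmk}\label{rmk:general}
Let $X$ be smooth. If $D_\m$ is nef for one choice of distinct points, then it is nef for very general points, and the excluded set depends on neither $D$ nor the values $m_i$. Indeed, the curves on the blow-ups are parametrized by countably many Hilbert schemes, each proper over the configuration space. Once the images of the non-dominant components are removed, every curve on a remaining blow-up specializes to an effective cycle on every other blow-up.
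\end{rmk}

\begin{prop}\label{prop:nef}
Let $X$ be smooth and projective and let $D$ be nef. If $\m$ kills $D$ and $|\m|=D^n$, then $D_\m$ is nef.
\end{prop}

This is a variant of the description of Seshadri constants by volumes in \cite{Fuj}.

\begin{proof}
Choose distinct points which show that $k\m$ kills $H^0(kD)$ for all positive integers $k$ at once, and let $Y$ be their blow-up. Suppose that $D_\m\cdot C<0$ for a curve $C\subset Y$. Since $D$ is nef, $C$ meets some $E_i$, say $E_1$, at a point $x$. Fix $0<t_0<1$ and $c>0$ with $D_{t\m}\cdot C\leq -c$ for $t_0\leq t\leq 1$.

Take $H$ ample with $T_Y(H)$ globally generated. Suppose a section of a line bundle $L$ vanishes to order exactly $e$ along $C$. Its $e$-th jet is a nonzero section of $L\otimes {\rm Sym}^e\Omega_Y$ on the normalization of $C$, and this bundle embeds into a sum of copies of $L(eH)$. Hence
\begin{equation}\label{eq:order}
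e\geq -(L\cdot C)/(H\cdot C).
\end{equation}

For a large integer $k$, pass from $\mu=0$ to $\mu=(\lfloor km_i\rfloor+1)_i$ by raising one entry by $1$ at a time, staying at a bounded distance from the segment $[0,k\m]$. The spaces $H^0\bigl(\pi^*\lfloor kD\rfloor-\sum\mu_iE_i\bigr)$ decrease from $H^0(kD)$ to $0$. Raising $\mu_i$ lowers the dimension by the rank of the restriction map to $H^0(E_i,\mathcal O(\mu_i))$. The dimensions of these targets add up to $|\m|k^n/n!+O(k^{n-1})$.

Consider a step that raises $\mu_1$ when $\mu_1\geq t_0km_1$. The line bundle has degree at most $-ck+O(1)$ on $C$. By \eqref{eq:order}, all its sections vanish at $x$ to order at least $c'k$, where $c'>0$ is independent of $k$. So the restriction map has corank at least $c''k^{n-1}$ with $c''>0$. There are $(1-t_0)km_1+O(1)$ such steps, whence $\vol(D)<|\m|$. But $\vol(D)=D^n$ by \cite[Thm.3.5]{FKL}. So $D_\m$ is nef on $Y$, and Remark \ref{rmk:general} applies.
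\end{proof}

\subsection*{Proof of Theorem A}
Passing to a resolution, we may assume that $X$ is smooth. Let $c$ and $V_1,\dots,V_s$ be given by Proposition \ref{prop:flexible}. We may assume that $c\leq\min V_j$. Choose $\delta$ with
$$80\,\delta\leq c\qquad\mbox{and}\qquad 2Ns\,\delta^n\leq c/2 .$$

Suppose first that $|\m|=D^n$. Break $\m$ into blocks, each consisting of between $N$ and $2N$ equal entries. A block contributes at most $2N\delta^n$ to $|\m|$. For $j=1,\dots,s-1$ in turn, assign blocks to a list $\m_j$ until $|\m_j|\geq V_j$, and let $\m_s$ consist of the remaining blocks. Each $\m_j$ is admissible, and $V_j':=|\m_j|$ differs from $V_j$ by at most $c/2$.

Proposition \ref{prop:flexible} provides simplices $\Delta_j$ of volume $V_j'$ with legs at least $c$. By Proposition \ref{prop:simplex}, $\m_j$ kills $\Delta_j$. Hence $\m$ kills $D$, and $D_\m$ is nef by Proposition \ref{prop:nef}.

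If $|\m|<D^n$, append many small equal entries to reach equality. Deleting them again preserves nefness. This proves $i)\to ii)$, and $ii)\to iii)$ is clear.

If $|\m|>D^n$, choose $t<1$ with $|t\m|=D^n$. Then $D_{t\m}$ is nef and
$$D_{t\m}^{n-1}\cdot D_\m=D^n-t^{n-1}|\m|<0,$$
so $D_\m$ is not pseudoeffective. This proves $iii)\to i)$.

If $D$ is ample, the last part of Proposition \ref{prop:flexible} lets us use the same $c$, $V_j$ and $\delta$ for all nearby classes $D'$. The error in $V_s'$ grows by at most $|D'^n-D^n|$, which we may take below $c/2$. Compactness gives the final assertion.
\qed

\subsection*{Proof of Theorem B}
Take $\delta$ from Theorem A for the nef and big divisor $P$ on $X'$. Very general points avoid the supports of $D$ and $P$ and lie where $X'\to X$ is an isomorphism. Thus $H^0(kD_\m)=H^0(kP_\m)$ for all $k>0$, and $\vol(D)=P^n$. In case $i)$, $P_\m$ is nef, so its volume is $P_\m^n=P^n-|\m|$ by \cite[Thm.3.5]{FKL}. In case $ii)$, $P_\m$ is not pseudoeffective, so no positive multiple of it has a nonzero section.
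\qed

\begin{rmk}
Let $X$ be smooth and let $\omega$ be a K\"ahler form whose class $D$ lies in $N^1(X)_\R$. This is automatic if $h^{2,0}(X)=0$. By Theorem A, for $r\gg1$ the class $\pi^*D-t\sum E_i$ is ample whenever $t>0$ and $rt^n<D^n$. By the correspondence of \cite{MP}, $(X,\omega)$ then has a full symplectic packing by $r$ equal balls. Such stability was proved for rational classes in \cite{Bir,BH}, and in real dimension $4$ in \cite{BHO}.
\end{rmk}

\begin{exmple}
Blow up $sN$ very general points of $\PP^n$, arranged in $s$ groups of $N$, and let $F_j$ be the exceptional divisor over the $j$-th group. Propositions \ref{prop:simplex} and \ref{prop:nef} show that, for real numbers $d,m_j\geq0$, the class $dH-\sum m_jF_j$ is nef exactly when
$$d^n\geq N(m_1^n+\dots+m_s^n).$$
So the boundary of the nef cone contains an $s$-dimensional piece of a Fermat cone of degree $n$.\qed
\end{exmple}

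\section{Polytopes}\label{s:polytopes}

We write $P\to P'$ if every list that kills $P'$ also kills $P$. For example, $P\to gP$ for $g\in GL_n(\Z)$.

Killing passes to subspaces. It can be tested on any nonempty open subset, in any coordinates. Moreover, suppose that bases of spaces $V_\tau$ converge locally uniformly, as $\tau\to0$, to a basis of $V_0$. Then a list that kills $V_0$ also kills $V_\tau$ for small $\tau$, because a nonzero minor stays nonzero. In this situation we say that $V_\tau$ {\it degenerates} to $V_0$.

The {\it compression} $\cc_jP$ is obtained by translating each chord of $P$ parallel to $e_j$ along its own line, until it starts on the hyperplane $u_j=0$. It has the same volume as $P$. The next lemma is known; see \cite{OAI3,LU} for $i)$ and \cite{Dum} for $ii)$.

\begin{lem}\label{lem:basic}
Let $P\subset \R^n$ be a polytope.
\begin{enumerate}[i)]
\item $P\to\cc_jP$.
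\item Suppose a hyperplane cuts $P$ into $P_1$ and $P_2$, and $\m_i$ kills $P_i$. Then the concatenation $(\m_1,\m_2)$ kills $P$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i)$, fix the exponents of the variables other than $x_j$. The corresponding part of $M(kP)$ has a basis $x_j^a(x_j-1)^i$, $0\leq i\leq l$, where $l$ is at most the length of the chord. Substitute $x_j=1+\tau\xi$ and divide the $i$-th element by $\tau^i$. The limit is $\xi^i$. So $M(kP)$ degenerates to a subspace of $M(k\,\cc_jP)$.

For $ii)$, write $P_1=P\cap\{\lambda\cdot u\leq c\}$ and $\psi(u)=\max\{kc-\lambda\cdot u,0\}$. Choose tuples of points showing that $k\m_i$ kills $M(kP_i)$, and multiply the points of the first tuple by $\tau^\lambda=(\tau^{\lambda_1},\dots,\tau^{\lambda_n})$.

If $k(\m_1,\m_2)$ does not kill $M(kP)$, there are $F_\tau=\sum c_u(\tau)x^u\in M(kP)$ with the prescribed vanishing at all these points and with $\max_u|c_u(\tau)|\tau^{-\psi(u)}=1$. Along a sequence $\tau\to0$, the polynomials $F_\tau$ converge in $M(kP_2)$, and the polynomials $\tau^{-kc}F_\tau(\tau^\lambda x)$ converge in $M(kP_1)$. By the normalization one of the two limits is nonzero. This contradicts the choice of the points.
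\end{proof}

For a polygon $Q\subset\R^2$ and $c=(c_3,\dots,c_n)\in\R_{>0}^{n-2}$, put
$$Q*c:=\conv\bigl(Q\times\{0\},\,c_3e_3,\dots,c_ne_n\bigr).$$
Its slices parallel to $Q$ are dilates of $Q$. So $GL_2(\Z)$, $\cc_1$ and $\cc_2$ act on $Q*c$ through $Q$.

A convex polygon $Q\subset\R^2_{\geq0}$ is {\it down-closed} if it contains $[0,u_1]\times[0,u_2]$ whenever it contains $(u_1,u_2)$. For such a polygon let $T=T(Q)$ be the largest number with $(2T,2T)\in Q$. For $0\leq t\leq T$ set
$$\alpha(t)=\max\{a:(a+2t,2t)\in Q\},\qquad \beta(t)=\max\{b:(2t,b+2t)\in Q\}.$$
For $0<\theta<\frac12$ define
$$Q^\theta:=\bigl\{(t,\nu):\ 0\leq t\leq T,\ \ -2\theta\alpha(t)\leq\nu\leq 2(1-\theta)\alpha(t)+2\beta(t)\bigr\}.$$
Both $Q$ and $Q^\theta$ have Lebesgue measure $2\int_0^T(\alpha+\beta)\,dt$.

\begin{lem}\label{lem:elliptic}
If $Q$ is down-closed and $0<\theta<\frac12$, then $Q*c\to Q^\theta*c$.
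\end{lem}

\begin{proof}
We degenerate $M(Q)$ in three steps to a subspace of $M(Q^\theta)$. The changes of coordinates do not depend on $Q$, and basis elements are only rescaled by constants. Since $(\sigma Q)^\theta=\sigma Q^\theta$, the same steps then apply to all slices of $k(Q*c)$ at once, which proves the lemma.

{\it Step 1.} For $0<q<1$ let $E=\C^*/q^{\Z}$, with coordinate $z$. Let $x$ and $y$ be rational functions on $E$ with polar divisors $2[q^{-\theta}]$ and $2[1]$. These divisors are disjoint and not linearly equivalent. So $(x,y)$ maps $E$ birationally onto a curve $g(x,y)=0$ of bidegree $(2,2)$, and $x^2y^2$ occurs in $g$.

As $Q$ is down-closed, $M(Q)$ has the basis
$$g^jx^ay^b,\qquad j,a,b\geq0,\quad \min(a,b)\leq1,\quad (a+2j,b+2j)\in Q.$$
For fixed $j$, these monomials $x^ay^b$ remain independent on $E$, because every nonzero multiple of $g$ contains a monomial divisible by $x^2y^2$. Their restrictions lie in
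$$W_j=H^0\bigl(E,\,A_j[q^{-\theta}]+B_j[1]\bigr),\qquad A_j=2\lfloor\alpha(j)\rfloor,\quad B_j=2\lfloor\beta(j)\rfloor .$$
Near a general point of the curve, use as coordinates $g$ and an extension of $z$, and substitute $g=\tau s$. As $\tau\to 0$, the space $M(Q)$ degenerates to a subspace of $\bigoplus_{0\leq j\leq T}s^jW_j$.

{\it Step 2.} We let $q\to0$. The function
$$\vartheta(z)=\prod_{i\geq0}(1-q^iz)\prod_{i\geq1}(1-q^i/z)$$
satisfies $\vartheta(qz)=-z^{-1}\vartheta(z)$. Fix $j$, drop it from the notation, and put $d=A+B$. If $d=0$, then $W$ consists of the constants. Otherwise $W$ consists of the quotients $h(z)/\bigl(\vartheta(q^\theta z)^A\vartheta(z)^B\bigr)$, where $h$ is holomorphic on $\C^*$ and $h(qz)=q^{-\theta A}z^{-d}h(z)$. A basis of these $h$ is
$$h_\nu=\sum_{i\in\Z}q^{\,i(\nu+\theta A)+di(i-1)/2}\,z^{\nu+id},\qquad \nu\in\Z,\quad 0\leq\nu+\theta A<d.$$
As $q\to0$, $h_\nu$ tends to $z^\nu$ if $\nu+\theta A>0$, and to $z^\nu+z^{\nu+d}$ if $\nu+\theta A=0$. These limits are independent. Also $\vartheta(q^\theta z)\to1$ and $\vartheta(z)\to1-z$. So $\bigoplus s^jW_j$ degenerates to a subspace of
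$$\bigoplus_j s^j(1-z)^{-B_j}\,M\bigl([-\theta A_j,\ (1-\theta)A_j+B_j]\bigr).$$

{\it Step 3.} Replace $z$ by $\tau z$ and let $\tau\to0$. This removes the factors $(1-z)^{-B_j}$ and leaves a subspace of $M(Q^\theta)$.
\end{proof}

\begin{cor}\label{cor:planar}
\begin{enumerate}[i)]
\item If $0<w\leq\frac14\min(a,b)$, then $\Delta(a,b)*c\to\Delta(w,ab/w)*c$.
\item Let $Q=\conv\{0,(a,0),(p,p'),(0,b)\}$ be a down-closed quadrilateral of volume $V$, and let $T=T(Q)$. Then $Q*c\to\Delta(T,V/T)*c$. Both $T$ and $V/T$ are at least $\frac12\min(p,p')$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider a convex polygon of volume $V$ that is the union of two triangles, one possibly degenerate, along a horizontal segment of length $w$. Applying $\cc_1$ and then $\cc_2$ turns it into $\Delta(w,V/w)$. In both cases we bring $Q^\theta$ into this form by a shear $(t,\nu)\mapsto(t,\nu+lt)$ with $l\in\Z$. As $\theta$ varies, $2\theta a$ runs through an interval of length $a\geq2T$, so it takes every value modulo $T$.

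For $Q=\Delta(a,b)$ we have $T=ab/(2a+2b)\geq w$. The sheared polygon $Q^\theta$ is the triangle with vertices
$$(0,-2\theta a),\qquad (0,\,ab/T-2\theta a),\qquad (T,lT).$$
Choose $l$ and $\theta$ with $lT+2\theta a=ab/w$. Then the third vertex is a highest one and the triangle has height $ab/w$. So the horizontal chord through the second vertex has length $w$. This proves $i)$.

For $ii)$ we may assume that $p\leq p'$, after exchanging the coordinates. Then $(2T,2T)$ lies on the edge from $(a,0)$ to $(p,p')$. So $\alpha$ is linear with $\alpha(T)=0$, while $\beta$ is linear on $[0,p/2]$ and on $[p/2,T]$, and $\beta(T)=0$ if $p/2<T$. Hence $Q^\theta$ is the convex hull of
$$(0,-2\theta a),\qquad \bigl(0,\,2(1-\theta)a+2b\bigr),\qquad (T,0)$$
and one more point on its upper boundary. Choose $l$ and $\theta$ with $lT=2(1-\theta)a+2b$. After the shear, the segment joining the second and third points is horizontal of length $T$, as required. Finally $2T\geq\min(p,p')$, and $V\geq 8T^2$ since $[0,2T]^2\subset Q$.
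\end{proof}

\section{Simplices}\label{s:simplices}

Corollary \ref{cor:planar}.$i)$ can be applied to any two legs of a simplex. It shortens one of them and lengthens the other. Applying it $n-1$ times gives the following.

\begin{lem}\label{lem:equal}
Let $\Delta$ be a simplex of volume $V$ with all legs at least $\ell$.
\begin{enumerate}[i)]
\item If $0<b_1,\dots,b_{n-1}\leq\ell/4$, then $\Delta\to\Delta\bigl(b_1,\dots,b_{n-1},V/\prod b_j\bigr)$.
\item If $m\leq\ell/4$ and $V=rm^n$ with $r\in\Z$, then the list of $r$ copies of $m$ kills $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Only $ii)$ remains. By $i)$ we may assume that $\Delta=\Delta(m,\dots,m,rm)$. The elements of $M(k\Delta)$ are polynomials, so we may place the $r$ points on the $x_n$-axis. Suppose that $F\in M(k\Delta)$ has multiplicity $>km$ at each of them. In $F$, the coefficient of a monomial of degree $j$ in $x_1,\dots,x_{n-1}$ is a polynomial in $x_n$ of degree at most $r(km-j)$. It has $r$ zeros of order $>km-j$, so it vanishes.
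\end{proof}

For multiplicities of very different sizes we need to split off a piece of arbitrarily small volume whose legs are all equal.

\begin{lem}\label{lem:small}
Let $\Delta$ be a simplex of volume $V$ with all legs at least $\ell$, and let $0<w\leq\ell/20$. There is a simplex $\Delta'$ of volume $V-w^n$, with all legs at least $\ell/20$, such that $(\m',\m'')$ kills $\Delta$ whenever $\m'$ kills $\Delta'$ and $\m''$ kills $\Delta(w,\dots,w)$.
\end{lem}

\begin{proof}
By scaling we may take $\ell=1$. Index the coordinates by $0,\dots,n-1$. Put $V'=V-w^n\geq\frac12$ and $l=\lceil10^nV'\rceil$. For $\beta\in[\frac1{20},\frac1{10}]$ set $b_0=l\beta$ and $h_{n-1}=w$, and define downwards, for $j=n-1,\dots,1$,
$$b_j=(b_0+h_j)/l,\qquad h_{j-1}=h_jw/b_j .$$
Then $h_0\leq\dots\leq h_{n-1}=w\leq\beta$. Also $\beta\leq b_j\leq\beta(1+1/l)\leq\frac14$ for $j\geq1$, and $h_0b_1\cdots b_{n-1}=w^n$.

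The product $b_0\cdots b_{n-1}$ is at least $V'$ when $\beta=\frac1{10}$. When $\beta=\frac1{20}$ it is at most $2^{-n}(1+2\cdot10^{-n})^nV'<V'$. Choose $\beta$ so that it equals $V'$, and put $\Delta'=\Delta(b_0,\dots,b_{n-1})$.

Lemma \ref{lem:equal}.$i)$ gives $\Delta\to\Delta(b_0+h_0,b_1,\dots,b_{n-1})$. A hyperplane cuts the latter into $\Delta'$ and the simplex $S$ with vertices $b_0e_0$, $(b_0+h_0)e_0$ and $b_je_j$ for $j\geq 1$. By Lemma \ref{lem:basic}.$ii)$ it suffices to show that $S\to\Delta(w,\dots,w)$.

Apply the integral shear $e_j\mapsto e_j+le_0$ for $j\geq1$. Up to a translation along $e_0$, which the last compression below removes, the vertices of $S$ become
$$0,\qquad h_0e_0,\qquad b_je_j+h_je_0\quad(j\geq1).$$
Now apply $\cc_1,\dots,\cc_{n-1}$ in this order. Just before $\cc_j$, the simplex has the face $\conv\{0,\,h_{j-1}e_0,\,b_je_j+h_je_0\}$, and its other vertices lie in the hyperplane $u_j=0$. The slices parallel to this face are homothetic to it. So $\cc_j$ fixes the other vertices and replaces the face by
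$$\conv\{0,\ h_je_0,\ we_j+h_{j-1}e_0\},$$
since $b_jh_{j-1}/h_j=w$. We end with the vertices $0$, $we_0$ and $we_j+h_{j-1}e_0$. Then $\cc_0$ gives $\Delta(w,\dots,w)$.
\end{proof}

\begin{prop}\label{prop:simplex}
Let $\m$ be admissible, with largest entry $m$. Then $\m$ kills every simplex $\Delta=\Delta(a_1,\dots,a_n)$ of volume $|\m|$ whose legs are at least $80m$.
\end{prop}

\begin{proof}
We use induction on the number of distinct entries. For one entry this is Lemma \ref{lem:equal}.$ii)$. Otherwise write $\m=(\m',\m'')$, where $\m'$ consists of the copies of $m$. Let $m''$ be the largest entry of $\m''$, and put
$$w=|\m''|^{1/n}\geq N^{1/n}m''=80^nm''.$$

If $w\leq4m$, apply Lemma \ref{lem:small} with $\ell=80m$. The legs of $\Delta'$ are at least $4m$, so $\m'$ kills $\Delta'$ by Lemma \ref{lem:equal}.$ii)$. By induction $\m''$ kills $\Delta(w,\dots,w)$. So $\m$ kills $\Delta$.

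Now suppose that $w>4m$, and let $a_n$ be the longest leg. By Corollary \ref{cor:planar}.$i)$, we may replace each other leg that exceeds $320m$ by $80m$, while increasing $a_n$. So we may assume that $80m\leq a_j\leq320m$ for $j<n$. Write $a_n=b'+b''$, where
$$b'=\frac{|\m'|}{a_1\cdots a_{n-1}}\geq\frac{Nm}{320^{n-1}}\geq4m,\qquad
b''=\frac{w^n}{a_1\cdots a_{n-1}}\geq\frac{w}{80^{n-1}}\geq80m''.$$
A hyperplane cuts $\Delta$ into $\Delta(a_1,\dots,a_{n-1},b')$ and a simplex whose compression $\cc_n$ is $\Delta(a_1,\dots,a_{n-1},b'')$. The first piece is killed by $\m'$, by Lemma \ref{lem:equal}.$ii)$. The second is killed by $\m''$, by induction. Lemma \ref{lem:basic} completes the proof.
\end{proof}

\section{Decomposing a nef and big divisor}\label{s:decomp}

Throughout this section $X$ is smooth and projective, and $D$ is a nef and big $\R$-divisor.

\begin{prop}\label{prop:flexible}
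There are $c>0$ and positive numbers $V_1,\dots,V_s$ with sum $D^n$ that have the following property. If $|V_j'-V_j|\leq c$ and $\sum V_j'=D^n$, then there are simplices $\Delta_j$ of volume $V_j'$, with legs at least $c$, such that $(\m_1,\dots,\m_s)$ kills $D$ whenever each $\m_j$ kills $\Delta_j$.

If $D$ is ample, then $c$ and the $V_j$ can be chosen so that the same holds for every $D'$ with class near that of $D$, the condition on the sum being $\sum V_j'=D'^n$.
\end{prop}

A B\'ezout argument along a tree of subvarieties gives simplices with some fixed volumes. The freedom to vary the volumes comes from points where two branches of the tree meet.

\begin{constr}\label{constr:tree}
Let $U=X\setminus\Bp(D)$, where $\Bp$ denotes the augmented base locus \cite{ELMNP}. We construct a finite tree with root $X$. Each vertex is a smooth projective variety $W$, with a morphism to $X$ that is a closed embedding over $U$. The preimage $W_U$ of $U$ is nonempty. The pull-back $D_W$ of $D$ is nef and big, and $\Bp(D_W)\cap W_U=\emptyset$. The leaves are curves.

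Suppose that the vertices of dimension $d\geq2$ have been constructed, and let $W$ be one of them. Subtract from $D_W$ a small ample $\R$-divisor so that the difference is a $\mathbb Q$-divisor with stable base locus $\Bp(D_W)$. Resolve the base ideal of a large multiple, and keep the name $W$ for the resolution. This does not change $W_U$, and it gives
$$D_W\equiv A_W+N_W,$$
with $A_W$ ample and with $N_W\geq0$ lying over the old augmented base locus. Every component $F$ of $N_W$ satisfies
\begin{equation}\label{eq:null}
D_W^{d-1}\cdot F=0.
\end{equation}
For exceptional $F$ this is the projection formula. Otherwise $F$ comes from a divisorial component of the augmented base locus of a nef and big divisor, and \eqref{eq:null} is the implication $ii)\to v)$ of \cite[Thm.B]{FKL}.

Choose a general very ample divisor $L_d$ on $X$. Choose $c_d>0$ so small that $A_W-c_dL_d|_W$ is ample for every vertex $W$ of dimension $d$. Write this class as a positive combination of general very ample divisors on $W$. We obtain
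$$D_W\equiv\Gamma_W:=\textstyle\sum_{i\geq0}a_iW_i+N_W,\qquad W_0=L_d|_W,\quad a_0=c_d .$$
By Bertini's theorems the $W_i$ are smooth and irreducible. They are the children of $W$, and $a_i$ is the {\it coefficient} of $W_i$. We call $W_0$ the {\it principal} child. Restricting $A_W+N_W$ shows that the children have the required properties.

Bertini's theorem also lets us maintain the following condition. On $W_U$, the children of $W$, together with the traces of the siblings of $W$ and of the siblings of its ancestors, form a simple normal crossing divisor. On a leaf this says that these traces are reduced and pairwise disjoint.

For a leaf $C$, let $a_C$ be the product of the coefficients along the path from $X$ to $C$. By \eqref{eq:null} and induction,
\begin{equation}\label{eq:total}
D^n=\textstyle\sum_C a_C\,(D\cdot C).
\end{equation}

At the last stage $d=2$ we may replace every very ample class, including that of $L_2$, by a high multiple and divide its coefficient accordingly. This keeps the number of vertices, decreases some coefficients, and makes all the degrees $D\cdot C$ as large as we like. So we may fix a number $\Lambda$, at least $4$ times every coefficient, such that
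\begin{equation}\label{eq:large}
D\cdot C>\Lambda\cdot\#\{\mbox{vertices}\}\qquad\mbox{for every leaf }C .
\end{equation}
\end{constr}

Let $X=W^0,W^1,\dots,W^{n-1}=C$ be the path to a leaf, and let $p\in C_U$. Take coordinates at $p$ in which $W^i=\{x_1=\dots=x_i=0\}$. A monomial valuation $v$ in these coordinates, with positive real weights, induces a monomial valuation on each $W^i$. We denote these by $v$ as well, and extend them linearly to $\R$-divisors. Restricting an effective divisor to a coordinate subspace outside its support does not decrease $v$.

We say that $v$ is {\it adapted to} $C$ if $v(\Gamma_{W^i})=1$ for $0\leq i\leq n-2$. Its {\it length} is $1/v(x_n)$.

\begin{lem}\label{lem:bezout}
For each leaf $C$, choose finitely many valuations adapted to $C$, centered at distinct points, whose lengths add up to $D\cdot C$. Then every effective $\R$-divisor $G\equiv D$ satisfies $v(G)\leq1$ for one of the chosen valuations.
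\end{lem}

\begin{proof}
We prove the following by induction on $\dim W$. If $G\equiv\sigma D_W$ is effective, then $v(G)\leq\sigma$ for some $v$ chosen for a leaf below $W$. If $W$ is a leaf, this follows by taking degrees.

Otherwise let $t\geq0$ be maximal such that $G'=G-t\Gamma_W$ is effective. Then $G'\equiv(\sigma-t)D_W$ with $\sigma\geq t$, and some component $F$ of $\Gamma_W$ is not in $\Supp G'$.

Suppose that every child of $W$ lies in $\Supp G'$. Then $F$ is a component of $N_W$, and $G'$ dominates a small multiple of the ample divisor $\sum a_iW_i$. So $G'|_F$ is big, which contradicts \eqref{eq:null}.

Hence some child $W_i$ is not in $\Supp G'$. By induction there is a $v$ with
$$v(G)-t=v(G')\leq v(G'|_{W_i})\leq\sigma-t.\qedhere$$
\end{proof}

The next lemma converts multiplicities at moving points into lower bounds for monomial valuations. Fix finitely many marked points of $X$, each with local coordinates. At each of them fix finitely many monomial valuations $v_j$, with weight vectors $\lambda_j\in\R^n_{>0}$, and numbers $\kappa_j>0$. Put $\phi_j(u)=\kappa_j(1-\lambda_j\cdot u)$. The {\it cell} of $v_j$ is
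$$P_j=\bigl\{u\in\R^n_{\geq0}:\ \phi_j(u)\geq0,\ \mbox{and }\phi_j(u)\geq\phi_i(u)\mbox{ for every }v_i\mbox{ at the same marked point}\bigr\}.$$

\begin{lem}\label{lem:collision}
Suppose that $\m_j$ kills $P_j$ for every $j$, and let $\m$ be the concatenation of the $\m_j$. If $k\m$ does not kill $H^0(kD)$, then some nonzero section $F$ of the line bundle $\mathcal O_X(\lfloor kD\rfloor)$ satisfies $v_j(F)>k$ for all $j$.
\end{lem}

\begin{proof}
For each $j$, choose points of $(\C^*)^n$ showing that $k\m_j$ kills $M(kP_j)$. Multiply them by $\tau^{\kappa_j\lambda_j}$, and view the results, for small $\tau>0$, as points of $X$ near the center of $v_j$. By assumption there are sections $F_\tau$ of norm $1$ with the prescribed vanishing at all these points. Along a sequence $\tau\to0$ they converge to some $F\neq0$.

Work at one marked point and write $F_\tau=\sum c_u(\tau)x^u$ in a local trivialization. Put
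$$\psi_j(u)=\kappa_j(k-\lambda_j\cdot u),\qquad \psi=\max\nolimits_j\psi_j,\qquad S=\{u\in\Z_{\geq0}^n:\psi(u)\geq0\}.$$
The set $S$ is finite. It is enough to show that
$$\mu_\tau:=\max_{u\in S}|c_u(\tau)|\,\tau^{-\psi(u)}$$
tends to $0$, since then $F$ has no monomial with exponent in $S$.

If it does not, pass to a subsequence on which $\mu_\tau$ is bounded away from $0$ and the maximum is attained at a fixed $u_0$. Choose $j$ with $u_0\in kP_j$, and consider
$$\mu_\tau^{-1}\tau^{-\kappa_jk}F_\tau(\tau^{\kappa_j\lambda_j}x)=\sum_u\mu_\tau^{-1}c_u(\tau)\,\tau^{-\psi_j(u)}x^u .$$
For $u\notin S$ we have $-\psi_j(u)\geq\epsilon(1+|u|)$ with a fixed $\epsilon>0$. By Cauchy's estimates the sum of these terms tends to $0$ locally uniformly. For $u\in S$ the coefficient has modulus at most $\tau^{\psi(u)-\psi_j(u)}$, and for $u=u_0$ it has modulus $1$. So a subsequence converges to a nonzero element of $M(kP_j)$ with the prescribed vanishing at the points chosen for $j$. This is a contradiction.
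\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flexible}]
We mark one point for each leaf, and one more point for each link between two leaves.

{\it Links.} Let $W$ be a vertex of dimension $d\geq2$. Let $W'$ be its principal child and $W''$ any other child, with coefficients $a'$ and $a''$. Let $C'$ and $C''$ be the leaves reached from $W'$ and $W''$ by always taking the principal child. We call this pair of leaves a {\it link}. By induction on $d$, the links join all the leaves into a connected graph.

The divisors $W'',L_{d-1},\dots,L_2$ were chosen general and very ample, in this order. So there is a point
$$p\in W'\cap W''\cap L_{d-1}\cap\dots\cap L_2\quad\mbox{over }U,$$
and it lies on both $C'$ and $C''$. By the normal crossing condition, different links give different points on any one leaf, and no other sibling along either path passes through $p$.

Choose coordinates $x,y,z_3,\dots,z_n$ at $p$ as follows. The functions $x$ and $y$ define $W'$ and $W''$ in $W$. The $z_i$ are successive equations for the vertices on the path from $X$ to $W$, followed by equations for $L_{d-1},\dots,L_2$. Let $b=(b_3,\dots,b_n)$ list the corresponding coefficients, and put $\varpi=\prod b_i$. Then $a_{C'}=\varpi a'$ and $a_{C''}=\varpi a''$. Near $p$ we have
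$$\Gamma_W=a'\,{\rm div}(x)+a''\,{\rm div}(y),$$
and each of the other divisors $\Gamma$ along the two paths is one of the $b_i\,{\rm div}(z_i)$.

Let $\ell'$ and $\ell''$ be parameters close to $\Lambda$. Define monomial valuations $v'$ and $v''$ at $p$ by $v'(z_i)=v''(z_i)=1/b_i$ and
$$v'(x)=\frac{1-a''/\ell'}{a'},\quad v'(y)=\frac1{\ell'},\qquad
v''(x)=\frac1{\ell''},\quad v''(y)=\frac{1-a'/\ell''}{a''}.$$
They are adapted to $C'$ and $C''$, with lengths $\ell'$ and $\ell''$.

Let $\sigma$ be a third parameter, with $a'<\sigma<1/v'(x)$. Note that $1/v'(x)<\ell''$. We can therefore choose $\kappa',\kappa''>0$ so that $\phi'=\phi''$ at $\sigma e_1$. Both functions vanish at $(a',a'',0,\dots,0)$ and at the points $b_ie_i$. It follows that the two cells are $Q'*b$ and $Q''*b$, where
$$Q'=\conv\{0,(\sigma,0),(a',a''),(0,\ell')\},\qquad Q''=\conv\{(\sigma,0),(\ell'',0),(a',a'')\}.$$
Their volumes are
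$$a_{C'}\ell'+a_{C''}\sigma\qquad\mbox{and}\qquad a_{C''}(\ell''-\sigma).$$
The quadrilateral $Q'$ is down-closed. By Corollary \ref{cor:planar}.$ii)$, $Q'*b\to\Delta$ for a simplex $\Delta$ of the same volume, whose legs are at least half the smallest coefficient. Also $\cc_1$ takes $Q''*b$ to $\Delta(\ell''-\sigma,a'',b_3,\dots,b_n)$.

{\it Leaves.} For a leaf $C$, let $\ell_C$ be $D\cdot C$ minus the lengths of the valuations that the links have assigned to $C$. It is positive by \eqref{eq:large}. At a general point of $C$ take an adapted valuation of length $\ell_C$. Its cell is a simplex whose legs are $\ell_C$ and the coefficients along the path to $C$. Its volume is $a_C\ell_C$.

{\it Killing.} Let $P_1,\dots,P_s$ be all these cells. We have found simplices $\Delta_j$ of the same volumes with $P_j\to\Delta_j$. Suppose that each $\m_j$ kills $\Delta_j$, but that their concatenation does not kill $D$. Lemma \ref{lem:collision} gives $k$ and $F$ such that
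$$G=\tfrac1k\bigl({\rm div}(F)+kD-\lfloor kD\rfloor\bigr)\equiv D$$
is effective and has $v(G)>1$ for all our valuations. Here ${\rm div}(F)$ is the zero divisor of the section $F$. This contradicts Lemma \ref{lem:bezout}.

{\it Varying the volumes.} By \eqref{eq:total}, the volumes of the cells add up to $D^n$. They are affine functions of the parameters $(\ell',\sigma,\ell'')$ of the links. Changing $\ell'$ transfers volume between the cell of $C'$ and $Q'*b$. Changing $\sigma$ transfers volume between $Q'*b$ and $Q''*b$. Changing $\ell''$ transfers volume between $Q''*b$ and the cell of $C''$.

Since the links connect all the leaves, this affine map is onto the hyperplane $\sum V_j'=D^n$. Fix one value of the parameters and let $V_j$ be the resulting volumes. All nearby points of the hyperplane are attained by nearby parameters, and for these the legs of the $\Delta_j$ are bounded away from $0$. This gives $c$.

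{\it The ample case.} If $D$ is ample, no blow-ups are needed and we can take every $N_W=0$. Choose very ample classes $H_1,\dots,H_\rho$ that form a basis of $N^1(X)_\R$ and contain $D$ in the interior of their cone. For small $c_d$ the class $D-c_dL_d$ is also in this interior. So at each vertex we may use general members of the restrictions of the $H_i$, replaced by multiples when $d=2$.

The same tree, marked points and coordinates then serve for all $D'$ near $D$, with coefficients that depend continuously on $D'$. The surjective affine maps above and the lower bounds for the legs vary continuously too. After decreasing $c$ we obtain the last assertion.
\end{proof}

\end{document}
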